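\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}

\title{The Lov\'asz Local Lemma is Asymptotically Optimal\\ over Every Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider variables with $t$ possible values, and constraints that each forbid one assignment
of $k$ variables. We show that the largest number of occurrences per variable that guarantees
a solution is
\[
\Big(1+O\Big(\frac{1+\log_t k}{k}\Big)\Big)\frac{t^{k+1}}{\e\,(t-1)\,k},
\]
uniformly in $t\ge2$. We also find the asymptotic thresholds for the number of occurrences of
a value and for the degree of the dependency graph. In all three cases the Lov\'asz Local
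Lemma gives the correct constant. The case $t=2$ is a theorem of Gebauer, Szab\'o and Tardos,
of which our construction gives a short proof. The applications concern independent
transversals of hypergraphs, zeros of the hard-core gas and the complexity of constraint
satisfaction.
\end{abstract}

\section{Introduction}

Bissacot, Fern\'andez, Procacci and Scoppola \cite{BFPS} used the cluster expansion to
sharpen the Lov\'asz Local Lemma (LLL), and with it the constants in several combinatorial
problems. This note asks how much room is left for improvements of that kind. Shearer
\cite{Sh} answered the question for abstract events. In most applications, however, the bad
events prescribe the values of some discrete variables, and this structure can help. For
independent transversals of graphs of maximum degree $\Delta$, for instance, the criterion of
\cite{BFPS} requires blocks of size $4\Delta$, whereas the correct size is $2\Delta$
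\cite{Hax,ST}.

When each event involves a large number $k$ of variables, each with $t$ values, the answer is
known at the two ends of the range of $t$.
\begin{itemize}
\item[(i)] For $t=2$, Gebauer \cite{Ge} showed that the LLL is optimal up to a constant
factor. Gebauer, Szab\'o and Tardos \cite{GST} then showed that its lopsided form is optimal
up to a factor $1+O(k^{-1/2})$.
\item[(ii)] For fixed $k$ and $t\to\infty$, Groenland, Kaiser, Treffers and Wales \cite{GKTW}
showed that the bound of Wanless and Wood \cite{WW} on the occurrences of a variable is sharp.
Song and Wang \cite{SW} recently gave examples in which, in addition, each value occurs at
most $\big((k-2)^{k-2}/(k-1)^{k-1}+O_k(1/t)\big)t^{k-1}$ times.
\end{itemize}

We treat all alphabet sizes at once. The optimal constant contains a factor $t/(t-1)$, which
interpolates between (i) and (ii). To our knowledge the result is new for every fixed $t\ge3$.
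It is an asymptotic statement in $k$. We do not determine the thresholds for small $k$, and in
particular we do not obtain the exact analogue of Haxell's theorem for $3$-uniform hypergraphs.

Two of our ingredients come from earlier work. Reading an unsatisfiable system off the last $k$
steps of the branches of a tree is the approach of \cite{Ge,GST}, and the biased measure used
in the lower bound is the $t$-ary version of the one in \cite{GST}. What we add is a simple
tree, in which the proportion of leaves increases slowly from one level to the next. With this
choice the degree estimate reduces to the inequality $x(1-x)^w\le 1/(\e w)$, which is also the
source of the constant $\e$ in the LLL.

Section 2 contains the statements, the lower bound and the construction. Section 3 gives the
applications. The degree estimate is proved in the appendix.

\section{Results}

A \emph{$(k,t)$-system} is a finite set of vertices, partitioned into \emph{blocks} of size
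$t$, together with a family of \emph{edges}. Each edge consists of $k$ vertices in distinct
blocks. A \emph{transversal} contains exactly one vertex of each block, and it is
\emph{independent} if it contains no edge. Thus blocks are variables, vertices are values,
edges are forbidden partial assignments, and independent transversals are solutions.

We write $B(v)$ for the block of a vertex $v$, $\deg v$ for the number of edges containing
$v$, and $\deg B=\sum_{v\in B}\deg v$. Two distinct edges are adjacent in the
\emph{dependency graph} if they meet a common block. They \emph{conflict} if they contain
different vertices of a common block.

Let $\Delta(k,t)$ be the largest integer such that every $(k,t)$-system with all vertex degrees
at most $\Delta(k,t)$ has an independent transversal. Define $s(k,t)$ in the same way for block
degrees, and $d(k,t)$ for degrees in the dependency graph. Put
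\[
\varepsilon_{k,t}=\frac{1+\log_t k}{k}.
\]
All constants implied by $O(\cdot)$ are absolute.

\begin{theorem}[{\bf Optimality of the local lemma}]\label{main}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $t\ge2$,
\begin{align}
\Delta(k,t)&=\big(1+O(\varepsilon_{k,t})\big)\,\frac{t^{k}}{\e\,(t-1)\,k},\label{m1}\\
s(k,t)&=\big(1+O(\varepsilon_{k,t})\big)\,\frac{t^{k+1}}{\e\,(t-1)\,k},\label{m2}\\
d(k,t)&=\big(1+O(\varepsilon_{k,t})\big)\,\frac{t^{k}}{\e}.\label{m3}
\end{align}
\end{theorem}

We begin with the lower bounds. Let $\{A_x\}_{x\in X}$ be a finite family of events and let
$G$ be a graph on $X$, with closed neighbourhoods $\Gamma^*_G(x)$. We call $G$ a
\emph{lopsidependency graph} if
\[
\PP\Big(A_x\cap\bigcap_{y\in Y}\bar A_y\Big)\le\PP(A_x)\,\PP\Big(\bigcap_{y\in Y}\bar A_y\Big)
\qquad\text{for all }x\in X,\ Y\subseteq X\setminus\Gamma^*_G(x).
\]
We use the following case of the lemma of Erd\H os and Lov\'asz \cite{EL}, in the lopsided form
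of Erd\H os and Spencer \cite{ES} and in the parametrization of \cite{BFPS}.

\begin{theorem}[{\bf Lopsided local lemma}]\label{lll}
Let $G$ be a lopsidependency graph for $\{A_x\}_{x\in X}$ and let $\mu>0$. If
\[
\PP(A_x)\,(1+\mu)^{|\Gamma_G^*(x)|}\le\mu\qquad\text{for all }x\in X,
\]
then $\PP(\bigcap_{x\in X}\bar A_x)>0$.
\end{theorem}

\begin{proposition}\label{lower}
A $(k,t)$-system has an independent transversal in each of the following cases.
\begin{itemize}
\item[(a)] Its dependency graph has maximum degree at most $d$, and $\e(d+1)\le t^k$.
\item[(b)] All its blocks have degree at most $s$, and $\e\big(k(t-1)s/t+1\big)\le t^k$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose one vertex from each block, independently, taking $v$ with probability $p_v>0$. For an
edge $f$, let $A_f$ be the event that all vertices of $f$ are chosen.

The graph $G$ joining conflicting edges is a lopsidependency graph. Indeed, the law of the
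transversal conditioned on $A_f$ is obtained by overwriting the choices in the blocks of $f$
with the vertices of $f$. If $g$ does not conflict with $f$ and $A_g$ held before the
overwriting, then it still holds afterwards. So conditioning on $A_f$ cannot increase the
probability of avoiding a family of such events $A_g$.

For (a), take $p_v=1/t$ and $\mu=1/(d+1)$. Then
$\PP(A_f)(1+\mu)^{|\Gamma_G^*(f)|}\le\e\,t^{-k}\le\mu$.

For (b), put $d=k(t-1)s/t$, $\mu=1/(d+1)$ and
\[
p_v=\frac1t\Big(1+\mu\Big(\deg v-\frac{\deg B(v)}{t}\Big)\Big).
\]
These numbers sum to $1$ on each block, and they are positive because $\mu s/t<1$. We have
\[
\PP(A_f)\le t^{-k}\exp\Big(\mu\sum_{v\in f}\Big(\deg v-\frac{\deg B(v)}t\Big)\Big),
\qquad
|\Gamma^*_G(f)|\le1+\sum_{v\in f}\big(\deg B(v)-\deg v\big).
\]
The vertex degrees cancel when these bounds are combined:
\[
\PP(A_f)(1+\mu)^{|\Gamma_G^*(f)|}
\le t^{-k}\exp\Big(\mu+\mu\,\frac{t-1}{t}\sum_{v\in f}\deg B(v)\Big)
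\le\e\,t^{-k}\le\mu .
\]
Theorem \ref{lll} applies in both cases.
\end{proof}

A single family of examples gives all three upper bounds.

\begin{theorem}\label{upper}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and $t\ge2$, there is a
$(k,t)$-system with the following properties.
\begin{itemize}
\item[(a)] It has no independent transversal.
\item[(b)] Its maximum vertex degree $\Delta$ satisfies
\begin{equation}\label{degree}
\Delta\le\big(1+O(\varepsilon_{k,t})\big)\,\frac{t^k}{\e\,(t-1)\,k}.
\end{equation}
\item[(c)] Any two edges that are adjacent in the dependency graph conflict. Consequently the
dependency graph has maximum degree at most $k(t-1)\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $L=k+\lceil3k^2\ln k\rceil$ and
\begin{equation}\label{rates}
x_n=\begin{cases}
0 & \text{if } 1\le n\le k,\\
(n-k)/k^3 & \text{if } k<n<L,\\
1 & \text{if } n=L.
\end{cases}
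\end{equation}
We build an ordered rooted tree level by level. Each node is declared \emph{live} or
\emph{dead}. A live node has $t$ children and a dead node has none. The root is live and has
level $0$. Once the nodes of level $n\ge1$ have been created, number them $1,2,\dots$ from left
to right, and declare node $i$ dead if and only if
\begin{equation}\label{rule}
\lfloor i x_n\rfloor>\lfloor(i-1)x_n\rfloor .
\end{equation}
No node of level at most $k$ is dead, and every node of level $L$ is dead. In particular the
tree is finite.

The vertices of the system are the nodes other than the root. The children of each live node
form a block. Each dead node gives one edge, consisting of that node and its $k-1$ nearest
ancestors. These $k$ nodes have distinct positive levels, so they lie in distinct blocks.

To prove (a), take any transversal. Start at the root, and move repeatedly to the child that
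belongs to the transversal. The walk stops at a dead node, and the edge of that node is
contained in the transversal.

Property (b) is proved in the appendix.

To prove (c), suppose that edges $f$ and $g$ meet a common block and do not conflict. Then
they contain a common vertex $v$. If $v$ is live, each of them contains a child of $v$, and
this must be the same child. Continuing downwards, we find that $f$ and $g$ contain the same
dead node, so $f=g$. Hence every neighbour of $f$ contains one of the $k(t-1)$ vertices that
lie in the blocks of $f$ but not in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A block has degree at most $t$ times the maximum vertex degree. Proposition \ref{lower}
therefore gives
\[
\Delta(k,t)\ge\Big\lfloor\frac{t^k/\e-1}{(t-1)k}\Big\rfloor,\qquad
s(k,t)\ge\Big\lfloor\frac{t\,(t^k/\e-1)}{(t-1)k}\Big\rfloor,\qquad
d(k,t)\ge\lfloor t^k/\e\rfloor-1 .
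\]
With $\Delta$ as in Theorem \ref{upper}, we have $\Delta(k,t)<\Delta$, $s(k,t)<t\Delta$ and
$d(k,t)<k(t-1)\Delta$. The three formulas now follow from \eqref{degree}.
\end{proof}

\noindent{\bf Remark.} The choice \eqref{rates} has a simple explanation. If a proportion $x$
of the nodes dies at every level, a live vertex has about $x(1-x)^{k}t^{k-1}$ dead descendants
at distance $k-1$. The nearer levels add a geometric series, which produces the factor
$t/(t-1)$. The maximum over $x$ is attained near $x=1/k$ and equals the bound of the local
lemma. A degree slightly above that bound therefore lets $x$ cross $1/k$, provided that it
does so slowly. When $x$ has reached about $3\ln k/k$, so few descendants survive that all of
them can be killed at once.

\section{Applications}

\noindent\underline{\it Application 1: independent transversals of hypergraphs}.
\medskip

For graphs and large $t$, a bound on the maximum degree is worth more than a bound on the
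average degree in each block. The thresholds are asymptotically $t/2$ \cite{Hax,ST} and $t/4$
\cite{WW,GKTW}, respectively. This advantage disappears as the uniformity grows, whatever the
size of the blocks.

\begin{proposition}
For every $\eta>0$ there is $k_1$ such that the following holds for all $k\ge k_1$ and
$t\ge2$. Put $D=t^k/(\e(t-1)k)$. Every $(k,t)$-system in which the average vertex degree in
each block is at most $(1-\eta)D$ has an independent transversal. Some $(k,t)$-system of maximum
vertex degree at most $(1+\eta)D$ has none.
\end{proposition}

\begin{proof}
Use \eqref{m2} for the first statement and Theorem \ref{upper} for the second, noting that
$\varepsilon_{k,t}\le(1+\log_2k)/k$.
\end{proof}

For $t$ sufficiently large in terms of $k$, this already follows from \cite{WW} and \cite{SW}.

\bigskip
\noindent\underline{\it Application 2: zeros of the hard-core gas}.
\medskip

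For a graph $G$, let $Z_G(z)=\sum_R z^{|R|}$, where $R$ runs over the independent sets of $G$.
By the work of Shearer \cite{Sh} and Scott and Sokal \cite{SS}, the negative zero of $Z_G$
nearest to the origin marks the limit of any local lemma that uses only the dependency graph.
For maximum degree $d$, its modulus can be as small as $(1+o(1))/(\e d)$. Our examples attain
this limit with events that prescribe $k$ uniform $t$-valued variables, and the probability of
these events gives an exact zero.

\begin{proposition}
Let $G$ be the dependency graph of the system of Theorem \ref{upper}, and let $d$ be its
maximum degree. Then $Z_G(-t^{-k})=0$ and $\e\,d\,t^{-k}=1+O(\varepsilon_{k,t})$.
\end{proposition}

\begin{proof}
Choose a transversal uniformly at random, and let $R$ be a set of edges. If $R$ is independent
in $G$, its members use disjoint sets of blocks, so $\PP(\bigcap_{f\in R}A_f)=t^{-k|R|}$.
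Otherwise two members of $R$ conflict, and this probability is $0$. By inclusion--exclusion,
$Z_G(-t^{-k})=\PP(\bigcap_f\bar A_f)=0$. The estimate on $d$ follows from Theorem
\ref{upper}(b),(c) and Proposition \ref{lower}(a).
\end{proof}

\bigskip
\noindent\underline{\it Application 3: $k$-SAT over $t$ values}.
\medskip

The usual local lemma shows that an instance is satisfiable if each variable occurs at most
$t^k/(\e k)$ times (see \cite{Sch}). By \eqref{m2}, this can be improved by an asymptotic factor
$t/(t-1)$ and no more. The argument of Kratochv\'{\i}l, Savick\'y and Tuza \cite{KST} for $t=2$
shows that \eqref{m2} also locates the point at which the problem becomes hard.

\begin{proposition}
Fix $t\ge2$ and $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant. It is
NP-complete to decide whether a $(k,t)$-system with block degrees at most $s(k,t)+1$ has an
independent transversal.
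\end{proposition}

\begin{proof}
The problem is in NP. Take a system with block degrees at most $s(k,t)+1$ and no independent
transversal, with as few edges as possible, and delete one edge $f$. The resulting system $F$
has an independent transversal, and every such transversal contains $f$. Fix $u\in f$. Then
$u$ is forced in $F$, and its block has degree at most $s(k,t)$. We may therefore simulate an
edge with fewer than $k$ vertices by padding it with the copies of $u$ in new disjoint copies
of $F$.

Edges of size one now let us restrict a block to two of its vertices, which we read as true
and false. Edges of size three express Boolean clauses. In this way we encode $3$-SAT with at
most four occurrences per variable, which is NP-complete \cite{To}. The blocks that represent
Boolean variables have degree at most $t+2$, and $t+2\le s(k,t)$ by \eqref{m2}.
\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}
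\setcounter{equation}{0}
\section*{Appendix. Proof of bound \eqref{degree}}

Throughout, $k$ exceeds a sufficiently large absolute constant. A dead node has degree $1$.
Let $v$ be a live node of level $m$, where $1\le m<L$. Its degree is the number of its dead
descendants at distance at most $k-1$.

Put $x=x_m$, $\gamma=t(1-x)$ and $J=\lceil\log_tk\rceil$. By \eqref{rates} we have
$x\le3\ln k/k\le1/4$, so $\gamma\ge3/2$. Moreover,
\begin{equation}\label{slow}
x\le x_{m+j}\le x+k^{-2}\qquad\text{whenever }1\le j\le k-1\text{ and }m+j<L .
\end{equation}

For $1\le j\le\min(k-1,L-m)$, let $n_j$ be the number of descendants of $v$ at level $m+j$,
live or dead. These descendants are consecutive in the left-to-right order. The increments
$\lfloor ix_n\rfloor-\lfloor(i-1)x_n\rfloor$ in \eqref{rule} are $0$ or $1$ and their sum
telescopes. Hence the number of dead nodes among these descendants differs from $x_{m+j}n_j$
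by less than $1$.

\medskip
\noindent\emph{The number of descendants.} Write $a_j=n_j/t^j$. Then $a_j\le1$. By
\eqref{slow}, as long as both terms are defined,
\[
a_{j+1}\le(1-x)a_j+t^{-j}.
\]
Iterating from $a_J\le1$, we get for $j>J$
\[
a_j\le(1-x)^{j-J}\Big(1+\sum_{i\ge J}t^{-i}(1-x)^{J-1-i}\Big)
=(1-x)^{j-J}\Big(1+\frac{t^{-J}}{(1-x)(1-1/\gamma)}\Big).
\]
The last fraction is at most $4/k$. Therefore
\begin{equation}\label{desc}
n_j\le\Big(1+\frac4k\Big)(1-x)^{-J}\gamma^{\,j}.
\end{equation}
This also holds for $j\le J$, since the right-hand side is then at least $t^j$.

\medskip
\noindent\emph{Dead descendants of level less than $L$.} Since $t\ge2$ and $x\le1/4$,
\[
1-\frac1\gamma=\frac{t-1-tx}{t(1-x)}\ge\frac{t-1}{t}\cdot\frac{1-2x}{1-x}
\ge\frac{t-1}{t}\,(1-x)^2 .
\]
It follows that
\[
\sum_{j=1}^{k-1}\gamma^{\,j}\le\frac{\gamma^{k-1}}{1-1/\gamma}\le\frac{t^k}{t-1}\,(1-x)^{k-3}.
\]
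Put $w=k-3-J$, which is positive. By \eqref{slow} and \eqref{desc}, the dead descendants of
level less than $L$ contribute to $\deg v$ at most
\[
k+\Big(1+\frac4k\Big)\,\frac{t^k}{t-1}\,(x+k^{-2})(1-x)^{w}.
\]
As $x(1-x)^w\le x\e^{-wx}\le1/(\e w)$, this contribution is at most
\begin{equation}\label{inner}
k+\Big(1+\frac4k\Big)\Big(\frac1{\e w}+\frac1{k^2}\Big)\frac{t^k}{t-1}.
\end{equation}

\medskip
\noindent\emph{Descendants of level $L$.} These contribute only if $L-m\le k-1$. In that case
\eqref{rates} gives $x\ge3\ln k/k-k^{-2}$. Since $J\le1+\log_2k$, it follows that
$x(k-1-J)\ge\frac52\ln k$. By \eqref{desc} and $\gamma>1$,
\begin{equation}\label{last}
n_{L-m}\le2\,t^{k-1}(1-x)^{k-1-J}\le2\,t^{k-1}k^{-5/2}\le\frac{t^{k-1}}{k^2}.
\end{equation}

\medskip
Finally, $k\le2^{k-1}/k^2\le t^{k-1}/k^2$ and $t^{k-1}\le t^k/(t-1)$. Adding \eqref{inner} and
\eqref{last}, we obtain
\[
\deg v\le\Big(1+\frac4k\Big)\Big(\frac1{\e(k-3-J)}+\frac3{k^2}\Big)\frac{t^k}{t-1}
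=\big(1+O(\varepsilon_{k,t})\big)\frac{t^k}{\e\,(t-1)\,k},
\]
which is \eqref{degree}. \qed

\end{document}
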